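# More Informed Traders, Less Informative Prices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a competitive market in which some traders know an asset's fundamental and the others learn from its price. Does the price reveal more when more traders are informed? Grossman and Stiglitz (1980) conjectured that it does, and verified this under exponential utility and normal shocks. We show that the conjecture is false in their model, even with exponential utility and independent normal supply. With three possible fundamentals, the price can be almost fully revealing when few traders are informed and almost uninformative when many are. With two possible fundamentals, by contrast, the conjecture holds in Lehmann's accuracy order for general preferences and distributions. It holds for all priors if and only if informed demand is affine.

*Keywords:* rational expectations equilibrium, price informativeness, Lehmann order.

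## 1 Introduction

Consider a market for a risky asset in which some traders have learned its fundamental value and the rest see only its price. Because the informed buy more when the news is good, the price carries part of what they know to everyone else. The audience includes outsiders, such as a manager who consults her share price before investing or a regulator who watches the price of a bank's debt. It seems natural that the price should carry more when more traders are informed. This is the first conjecture in Grossman and Stiglitz (1980): "The more individuals who are informed, the more informative is the price system." They state it for a general model, but prove it only under constant absolute risk aversion (CARA) and jointly normal shocks.

In this paper, we determine when the conjecture holds. We treat the equilibrium price as a statistical experiment about the fundamental, and track how this experiment changes with the share $\lambda$ of informed traders. Our main finding is that the conjecture is false, and that raising $\lambda$ can destroy almost all of the information in the price.

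Our model (Section 2) is that of Grossman and Stiglitz, with finitely many fundamentals. Identical risk-averse traders buy an asset that pays $\theta+\varepsilon$. A share $\lambda$ of them observe the state $\theta$, and an independent random supply keeps the price from revealing it. We consider equilibria with continuous price functions and compare them in Lehmann's (1988) accuracy order.

Section 3 starts from the observation that a price is more accurate when aggregate demand responds more to the state. A higher $\lambda$ affects this response in two ways. More traders respond. But each informed trader also holds a different position, and her responsiveness depends on that position. The second effect vanishes in the CARA–normal case. With two states it can be present, but it never dominates: the price becomes strictly more accurate as $\lambda$ rises (Theorem 1).

Our main result (Theorem 2) is that with three states the second effect can be overwhelming. For any threshold $\lambda^*\in(0,1)$, we construct an economy with CARA traders and normal supply in which the price almost reveals the state just below $\lambda^*$ and says almost nothing just above it. Continuous equilibria exist for every $\lambda$, and the conclusion holds in all of them. We also show that the CARA–normal case is a knife edge: under CARA, normal residual risk is the only kind for which the conjecture holds at every prior (Theorem 3).

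Section 4 translates these results into payoffs for an observer of the price. Section 5 extends the two-state result to heterogeneous traders. It also refutes the companion conjecture that noisier supply makes the price less informative.

### 1.1 Related Literature

Our results connect to three lines of work.

The first reexamines the Grossman–Stiglitz conjectures. Barlevy and Veronesi (2000) argued, in a two-state model with risk-neutral and constrained traders, that informed trading can make prices harder to read, so that information acquisition is a strategic complement. Chamley (2008) showed that the complementarity fails in that model, and Barlevy and Veronesi (2007) restored it by correlating supply with the fundamental. Other departures from the conjectures rely on information about supply (Ganguli and Yang, 2009), heterogeneous valuations (Rahi and Zigrand, 2018), or non-normal supply (Breon-Drish, 2011). Our counterexample has none of these features. It relaxes only the normality of the payoff.

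The second studies equilibrium beyond the CARA–normal case. Closest to us is Breon-Drish (2015), who solves CARA economies with exponential-family payoffs. There, informed demand is additively separable in the signal and the price, so our second effect is absent. Bernardo and Judd (2000) study general specifications numerically. Pálvölgyi and Venter (2016) show that continuity selects the linear equilibrium of the CARA–normal model. Our Lemma 1 uses the inversion argument of Breon-Drish and of Pálvölgyi and Venter. Like Ausubel (1990), we construct equilibria from a differential equation, which we analyze with a trapping region in the manner of Ważewski (1947).

The third applies Lehmann's order to equilibrium outcomes. Awaya, Krishna, and Osipov (2026) compare auction prices. Frick, Iijima, Ishii, and Wu (2026) compare auction bids by how strongly bidding functions respond to the state, and our Lemma 2 is the market counterpart of their Lemma 1. In our setting, the experiment feeds back into behavior, because uninformed traders learn from it. The proof of Theorem 1 handles this feedback with the touching argument familiar from comparison principles for first-order equations (Crandall and Lions, 1983).

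## 2 Model

**Environment.** A unit mass of traders can hold a safe asset with unit return and a risky asset with payoff $\theta+\varepsilon$. The state $\theta$ has a full-support prior $\pi$ on a finite set $\Theta\subset\mathbb R$. Per capita supply $x$ has cdf $F$ and a continuous, strictly positive density $f$ on $\mathbb R$. The variables $\theta,\varepsilon,x$ are independent. A share $\lambda\in(0,1]$ of traders observe $\theta$, and everyone observes the price.

A trader who buys $y$ units at price $p$ obtains $V(y(\theta+\varepsilon-p))$, where $V'>0>V''$. Her expected marginal utility in state $\theta$ is $m_\theta(p,y)=m(\theta-p,y)$, where
$$m(z,y)=\mathbb E\big[(z+\varepsilon)V'(y(z+\varepsilon))\big].$$
Her demand $d(p,\mu)$ at a belief $\mu$ is the zero of $\sum_\theta\mu_\theta m_\theta(p,\cdot)$. We maintain the following assumption.

**Assumption 1.**

1. Expected utility is finite, with derivative $m$ in $y$. The function $m$ is $C^2$, and $\partial_y m<0$.
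2. Each $m(z,\cdot)$ has a zero $D(z)$, and $D$ maps $\mathbb R$ onto $\mathbb R$.
3. $\partial_p d(p,\mu)<0$ for every finitely supported belief $\mu$.

The first two parts are regularity conditions. The third is the law of demand. It holds if absolute risk aversion $\rho=-V''/V'$ is nonincreasing and we may differentiate under the expectation. Indeed, write $W$ for the trader's gain. Then $\mathbb E[WV'(W)]=0$ at the optimum, so the price derivative of her marginal utility is
$$-\mathbb E[V'(W)]+\mathbb E[W\rho(W)V'(W)]\le-\mathbb E[V'(W)]<0.$$

Under CARA with coefficient $a$, Assumption 1 holds whenever $\varepsilon$ is unbounded in both directions and has a finite cumulant generating function $K$. In that case, $K'(-aD(z))=-z$.

An informed trader demands $D_\theta(p)=D(\theta-p)$, and $D'>0$. We write $\underline D(p)$ and $\overline D(p)$ for the smallest and largest values of $D_\theta(p)$ over $\Theta$. Since $m_\theta(p,y)$ has the sign of $D_\theta(p)-y$, every $d(p,\mu)$ lies between them.

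**Equilibrium.** An *equilibrium* consists of a price function $P(\theta,x)$ and beliefs $\mu(p)$, where $\mu(P)$ is a conditional distribution of $\theta$ given $P$. Let $U(p)=d(p,\mu(p))$ be uninformed demand, and let
$$X_\theta(p)=\lambda D_\theta(p)+(1-\lambda)U(p)$$
be aggregate demand. Market clearing requires $X_\theta(P(\theta,x))=x$ for all $(\theta,x)$. The equilibrium is *continuous* if each $P(\theta,\cdot)$ is continuous.

**Experiments and Lehmann order.** Let $\nu_\theta$ be the distribution of the price in state $\theta$, with cdf $G_\theta$, and let $\nu=\sum_\theta\pi_\theta\nu_\theta$. Following Lehmann (1988), a price $\hat P$ is *more accurate* than $P$ if $\hat G_\theta^{-1}(G_\theta(p))$ is nondecreasing in $\theta$ for every $p$. It is *strictly more accurate* if this function is always strictly increasing. Greater accuracy means that any test of a low state against a high state that uses a cutoff for $P$ can be matched or beaten by a cutoff for $\hat P$.

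We also use the total variation distance $\|\cdot\|$ and the explained variance
$$R^2=\operatorname{Var}(\mathbb E[\theta\mid P])/\operatorname{Var}(\theta).$$
In the CARA–normal model, $R^2$ is the squared correlation between the price and the state.

**Remark 1 (Continuity).** Some restriction on equilibria is needed to give the conjecture content. Even in the CARA–normal model, discontinuous equilibria can be arbitrarily close to fully revealing (Pálvölgyi and Venter, 2016). One could then violate the conjecture just by selecting different equilibria at different values of $\lambda$. ▲

## 3 Analysis

### 3.1 Accuracy and Demand Responsiveness

We first record the structure of continuous equilibria.

**Lemma 1.** *In any continuous equilibrium:*

1. *Each $X_\theta$ is a strictly decreasing bijection of $\mathbb R$, and $\nu_\theta([p,\infty))=F(X_\theta(p))$. If $\lambda<1$, then $U$ is continuous.*
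2. *$\sum_\theta\pi_\theta\,m_\theta(p,U(p))\,\nu_\theta(dp)=0$ as a signed measure on any bounded interval.*

The first part lets us read accuracy from aggregate demand.

**Lemma 2.** *Let $P$ and $\hat P$ be continuous equilibrium prices in two economies with the same supply distribution. Then $\hat P$ is more accurate than $P$ if and only if, for all $\theta<\theta'$ and all $p,\hat p$,*
$$\hat X_\theta(\hat p)=X_\theta(p)\quad\Longrightarrow\quad\hat X_{\theta'}(\hat p)\ge X_{\theta'}(p).$$
*Strict accuracy corresponds to strict inequality.*

For two economies that differ only in their informed shares $\lambda<\hat\lambda$, the inequality reads
$$\hat\lambda\,\big[D_{\theta'}(\hat p)-D_\theta(\hat p)\big]\ \ge\ \lambda\,\big[D_{\theta'}(p)-D_\theta(p)\big].\tag{1}$$
The factors in front favor $\hat\lambda$. But the brackets are evaluated at different prices, namely those that clear the same supply in the two economies. This is the *position effect*: when $\lambda$ changes, each informed trader absorbs a different part of the supply, and so moves to a steeper or flatter part of her demand curve. If $D$ is affine, the brackets are equal and (1) is immediate. In general, $p$ and $\hat p$ depend on what uninformed traders learn, which is the very thing we wish to compare.

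### 3.2 Two States

With two states, this circularity can be broken.

**Theorem 1.** *Suppose $|\Theta|=2$. For each $\lambda$, there is at most one continuous equilibrium price function. If $\lambda<\hat\lambda$, any continuous equilibrium price at $\hat\lambda$ is strictly more accurate than any at $\lambda$.*

The theorem places no shape restriction on $\varepsilon$ or on supply. To see the idea, call the states $L<H$. Let $Q(t)$ be the probability that the state is $H$ and the price is among the highest fraction $t$ of its realizations. A higher curve $Q$ means a more accurate price, and the slope of $Q$ is the uninformed traders' belief.

If the theorem failed, $Q-\hat Q$ would have a nonnegative interior maximum. There the slopes agree, so uninformed traders hold the *same belief* in both economies. At a given belief, however, informing more traders raises demand in state $H$ and lowers it in state $L$. No adjustment of the price can undo both changes, which gives a contradiction.

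The theorem applies well beyond affine demand, as the next result confirms.

**Proposition 1.** *Suppose $|\Theta|=2$, $f$ is $C^1$ and log-concave, and $D'$ is strictly monotone. Then a continuous equilibrium exists for every $\lambda$.*

### 3.3 Main Result

One more state is enough to overturn the conclusion.

**Theorem 2.** *Fix any $\lambda^*\in(0,1)$ and $\eta>0$. There is an economy with CARA traders, normal supply, and three states that has a continuous equilibrium for every $\lambda\in(0,1]$, and in which every continuous equilibrium satisfies the following.*

1. *If $\eta\le\lambda\le\lambda^*-\eta$, then $R^2\ge1-\eta$, and some function of the price equals $\theta$ with probability at least $1-\eta$.*
2. *If $\lambda\ge\lambda^*+\eta$, then $R^2\le\eta$ and $\mathbb E\|\mu(P)-\pi\|\le\eta$.*

The failure therefore does not hinge on how informativeness is measured. Below $\lambda^*$, the price is close to perfect information, and above $\lambda^*$ it is close to none.

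**Illustration of Theorem 2.** Let $V(W)=-e^{-W}$, and let $\varepsilon$ be a Poisson variable with mean one plus a very small normal variable. The asset is then almost sure to pay at least about $\theta$, and it has some upside. An informed trader who holds $y$ units values the marginal unit at roughly $\theta+e^{-y}$. The more she holds, the less weight she gives to the upside, and the less her valuation depends on her exact position.

Suppose for a moment that uninformed traders hold nothing. Each informed trader then holds $x/\lambda$, so
$$P\approx\theta+e^{-x/\lambda}.$$
The error in the price *grows* with $\lambda$. Now let supply be concentrated around a large number $n$, and let the two likely states be $0$ and $g=e^{-n/\lambda^*}$. For $\lambda<\lambda^*$, the error is negligible relative to $g$, and the price reveals the state. For $\lambda>\lambda^*$, the error swamps $g$.

By Theorem 1, this cannot happen in equilibrium if $0$ and $g$ are the only states. Uninformed traders would then hold at least as much as an informed trader with bad news. The third state, a rare but severe crash, keeps their holdings small. It is so unlikely that it contributes almost nothing to the variance of $\theta$. But in a continuous equilibrium no price rules it out, and it deters any large long position by a trader who cannot observe $\theta$.

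**Remark 2 (What the example uses).** All payoffs have finite exponential moments, and all demands solve first-order conditions. The equilibria that we construct have continuously differentiable prices and strictly downward-sloping aggregate demand. We do not claim that the price above $\lambda^*$ is an exact garbling of the price below it. ▲

### 3.4 When the Conjecture Holds for All Priors

Theorem 2 uses a particular distribution of $\varepsilon$ to obtain a large reversal. But some failure occurs under any nonlinear demand.

**Theorem 3.** *Fix $V$, the distribution of $\varepsilon$, and a log-concave $f$. The following are equivalent:*

1. *$D$ is affine.*
2. *For every finite $\Theta$ and prior $\pi$, one can select a continuous equilibrium for each $\lambda\in(0,1]$ so that the price becomes more accurate as $\lambda$ rises.*

*If $D$ is not affine, the second statement fails at a prior with three states. Under CARA, $D$ is affine if and only if $\varepsilon$ is normal.*

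The proof takes a prior that puts nearly all its mass on one state. That state determines uninformed demand. By moving it, we can place informed traders in the two remaining states on a steep part of $D$ at some $\lambda<1$, and on a flatter part at $\lambda=1$. Unlike Theorem 2, this argument does not establish existence at that $\lambda$. It shows that every continuous equilibrium there violates (1).

## 4 Payoff Implications

Consider an outside observer who sees the price and then takes an action whose payoff depends on $\theta$.

In the economy of Theorem 2, take any decision problem with payoffs in $[0,1]$. By part 1, the observer comes within $\eta$ of her full-information payoff when $\eta\le\lambda\le\lambda^*-\eta$. By part 2, she gains at most $\eta$ over acting on her prior when $\lambda\ge\lambda^*+\eta$. Thus every observer who values information about $\theta$ by more than $2\eta$ strictly prefers the market with fewer informed traders.

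With two states, Theorem 1 yields the opposite ranking under a monotonicity condition. Identify a belief with the probability of $H$, and say that *high prices are good news* if $\mu(p)$ is nondecreasing.

**Corollary 1.** *Suppose $|\Theta|=2$ and $\lambda<\hat\lambda$. If high prices are good news in the continuous equilibrium at $\lambda$, then any continuous equilibrium price at $\hat\lambda$ is Blackwell more informative.*

The hypothesis can be checked without solving for equilibrium. Let
$$A_\theta(p,c)=\lambda D_\theta(p)+(1-\lambda)d(p,c)$$
be aggregate demand when uninformed beliefs are frozen at $c$. The price in that frozen economy has density $f(A_\theta)\,|\partial_pA_\theta|$ in state $\theta$.

**Proposition 2.** *Suppose $|\Theta|=2$ and $\lambda<1$. If, for every $c\in(0,1)$, the ratio of the frozen price density in state $H$ to that in state $L$ is nondecreasing in $p$, then high prices are good news in any continuous equilibrium.*

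## 5 Extensions

### 5.1 Heterogeneous Traders

Theorem 1 uses few properties of demand. Let prices lie in an open interval $I$, and describe a two-state economy directly by its aggregate demands $A_L,A_H:I\times[0,1]\to\mathbb R$. Assume that each is continuous, strictly increasing in the public belief, and, at each belief, a strictly decreasing bijection from $I$ to $\mathbb R$. Market clearing is $A_\theta(P,\mu(P))=x$.

**Proposition 3.** *Take two such economies with the same prior and supply distribution. Suppose $\hat A_H\ge A_H$ and $\hat A_L\le A_L$, with at least one strict inequality at every point. Then any continuous equilibrium price under $\hat A$ is strictly more accurate than any under $A$.*

Traders may therefore differ in their preferences and wealth, and the payoff need not be additive. For example, the proposition covers a prediction market with logarithmic traders, in which the state determines an interior probability that the asset pays one. Informing an additional group of traders raises accuracy, provided that some remain uninformed.

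### 5.2 Noisier Supply

Grossman and Stiglitz also conjectured that more supply noise makes the price less informative. The position effect overturns this as well, and here two states suffice.

**Proposition 4.** *Fix $\lambda\in(0,1]$ and $\eta>0$. There is a two-state CARA economy with supply $N(n,\sigma^2)$ that has a unique continuous equilibrium price for every $\sigma>0$, and in which $\|\nu_H-\nu_L\|\le\eta$ at $\sigma=1$, while $\|\nu_H-\nu_L\|\ge\lambda/5$ at some $\sigma>1$.*

Greater noise more often pushes informed traders into the large positions at which their valuations are close to the fundamental.

## A Appendix: Proofs

### A.1 Proofs of Lemmas 1 and 2

Since $X_\theta(P(\theta,x))=x$, the continuous function $P(\theta,\cdot)$ is injective, and hence strictly monotone. Moreover, $\underline D(P)\le x\le\overline D(P)$, so $P\to\mp\infty$ as $x\to\pm\infty$. Thus $P(\theta,\cdot)$ is a decreasing homeomorphism of $\mathbb R$ with inverse $X_\theta$. This gives part 1 of Lemma 1.

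For part 2, multiply the first-order condition $\sum_\theta\mu_\theta(p)m_\theta(p,U(p))=0$ by $\nu(dp)$. Then use Bayes' rule, $\mu_\theta(p)\nu(dp)=\pi_\theta\nu_\theta(dp)$.

For Lemma 2, note that $G_\theta=1-F\circ X_\theta$, so $\hat G_\theta^{-1}\circ G_\theta=\hat X_\theta^{-1}\circ X_\theta$. If $\hat p=\hat X_\theta^{-1}(X_\theta(p))$, then $\hat X_{\theta'}^{-1}(X_{\theta'}(p))\ge\hat p$ holds if and only if $X_{\theta'}(p)\le\hat X_{\theta'}(\hat p)$. The same is true with strict inequalities. ∎

### A.2 Proof of Theorem 1

**Step 1: The curve $Q$.** Let $\lambda<1$. The first-order condition gives $\mu(p)=-m_L/(m_H-m_L)$, evaluated at $(p,U(p))$. The denominator is positive, because $m_L\le0\le m_H$ there and the two do not both vanish. Hence $\mu$ is continuous.

For $t\in(0,1)$, define $p(t)$ by
$$\pi_LF(X_L(p(t)))+\pi_HF(X_H(p(t)))=t,\tag{2}$$
and set $Q(t)=\pi_HF(X_H(p(t)))$. By Bayes' rule, $Q(t)=\int_0^t\mu(p(u))\,du$. So $Q$ extends continuously to $[0,1]$, with $Q(0)=0$ and $Q(1)=\pi_H$, and $Q'(t)=\mu(p(t))$ on $(0,1)$.

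**Step 2: Comparison when $\lambda<\hat\lambda<1$.** Define $A_\theta$ as in Section 4, and $\hat A_\theta$ likewise with $\hat\lambda$. Since $D_L\le d\le D_H$ and $D_L<D_H$, we have $\hat A_H\ge A_H$ and $\hat A_L\le A_L$, with at least one inequality strict at every point.

Suppose $Q\ge\hat Q$ somewhere in $(0,1)$. Then $Q-\hat Q$ attains a nonnegative maximum at an interior $t$. Let $p=p(t)$ and $\hat p=\hat p(t)$. Since $Q'(t)=\hat Q'(t)$, the beliefs at these prices have a common value $c$. By $Q(t)\ge\hat Q(t)$ and (2),
$$A_H(p,c)\ge\hat A_H(\hat p,c)\ge A_H(\hat p,c),\qquad A_L(p,c)\le\hat A_L(\hat p,c)\le A_L(\hat p,c).$$
The first chain gives $p\le\hat p$, and the second gives $p\ge\hat p$. So all four inequalities are equalities, a contradiction. Hence $\hat Q>Q$ on $(0,1)$.

Now suppose that $\hat X_L(\hat p)=X_L(p)$ but $\hat X_H(\hat p)\le X_H(p)$. Write $p=p(t)$. Then (2) gives $\hat p(t)\le\hat p$, so
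$$\hat Q(t)=t-\pi_LF(\hat X_L(\hat p(t)))\le t-\pi_LF(X_L(p))=Q(t).$$
This is impossible, so Lemma 2 gives strict accuracy.

**Step 3: Comparison when $\hat\lambda=1$.** If $D_L(\hat p)=X_L(p)$, then $D_L(\hat p)\ge D_L(p)$, so $\hat p\le p$. Therefore $D_H(\hat p)\ge D_H(p)\ge X_H(p)$. Equality throughout would require $U(p)$ to equal both $D_L(p)$ and $D_H(p)$. Lemma 2 again applies.

**Step 4: Uniqueness.** For $\lambda=1$, we have $P(\theta,\cdot)=D_\theta^{-1}$. Take two continuous equilibria at $\lambda<1$. At any $t$ where their beliefs agree, their prices agree, because $\sum_\theta\pi_\theta F(A_\theta(p,c))$ is strictly decreasing in $p$. Their values of $Q$ then agree as well. So the difference of the two curves has no nonzero interior extremum, and the curves coincide. Their derivatives coincide too, and hence so do beliefs, prices, and demands at every $t$. ∎

### A.3 Construction of Equilibria and Proof of Proposition 1

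In this subsection, $\lambda<1$, $f$ is $C^1$ and log-concave, and $D'$ is strictly increasing. Then $\delta_\theta(p)=D'(\theta-p)$ is strictly increasing in $\theta$. Let $\theta_0$ be the lowest state. On the $(p,y)$-plane, define $x_\theta=\lambda D_\theta(p)+(1-\lambda)y$ and $w_\theta=\pi_\theta f(x_\theta)$, and let
$$S=\sum_\theta w_\theta m_\theta,\qquad T=\sum_\theta w_\theta m_\theta\delta_\theta,\qquad N=T-\delta_{\theta_0}S.$$
Consider the $C^1$ system
$$\dot p=(1-\lambda)S,\qquad\dot y=\lambda T.$$
Along its trajectories,
$$\dot x_\theta=\lambda(1-\lambda)(T-\delta_\theta S)=\lambda(1-\lambda)\big(N-(\delta_\theta-\delta_{\theta_0})S\big).\tag{3}$$

**Lemma A.1.** *Let $h$ be a continuous function on the plane, and let $C=\{S\le0\le N,\ h\le0\}$. A continuous equilibrium exists if the following hold:*

- *(a) $C$ contains points with arbitrarily large $p$.*
- *(b) At every point of $C$ with $N=0$, we have $S<0$ and $\dot N>0$.*
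- *(c) Near every point of $C$ with $h=0$, the function $h$ is strictly decreasing along the trajectory through that point.*

*Proof.* Take a point of $C$ with $S=0$. By (b), $T=N>0$, so $\dot p=0<\dot y$. Moreover,
$$\partial_yS=\sum_\theta w_\theta\,\partial_ym_\theta+(1-\lambda)\sum_\theta w_\theta m_\theta\,(\ln f)'(x_\theta).$$
The first sum is negative. The second is nonpositive, because the terms $w_\theta m_\theta$ sum to zero and change sign once, from negative to positive, while $(\ln f)'(x_\theta)$ is nonincreasing in $\theta$. Hence $\dot S<0$.

Together with (b) and (c), this shows that any constraint binding at a point of $C$ is slack just afterward and violated just before. As $C$ is closed, it is forward invariant.

On $C$, the quantity $\tau=x_{\theta_0}-p$ increases at rate $(1-\lambda)(\lambda N-S)>0$, so we may use it as the time variable. Also, $S\le0\le N$ implies $\underline D(p)\le y\le\overline D(p)$. Hence
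$$\underline D(p)-p\le\tau\le\overline D(p)-p\quad\text{on }C.\tag{4}$$
Thus bounded ranges of $\tau$ correspond to compact subsets of $C$, and trajectories in $C$ continue for all later $\tau$.

Let $E_k$ be the set of points reached at $\tau=0$ from points of $C$ with $\tau=-k$. These sets are compact and nested. They are nonempty by (a) and (4). A point in their intersection has a trajectory that lies in $C$ for all $\tau\in\mathbb R$. No constraint ever binds on it, since that constraint would be violated just before. So $S<0<N$ along this trajectory.

It follows from (3) that $\dot p<0<\dot x_\theta$ for every $\theta$. By (4), $p$ ranges over $\mathbb R$. The trajectory is therefore the graph of a $C^1$ function $U$, and each $X_\theta$ is a bijection of $\mathbb R$ with $X_\theta'<0$.

Set $P(\theta,\cdot)=X_\theta^{-1}$. The posterior at $p$ is proportional to $\pi_\theta f(X_\theta)|X_\theta'|$, and hence to $w_\theta\dot x_\theta$. By (3),
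$$\sum_\theta w_\theta\dot x_\theta m_\theta=\lambda(1-\lambda)(TS-ST)=0.$$
So $U(p)$ is optimal at this posterior. ∎

*Proof of Proposition 1.* For $\lambda=1$, take $P(\theta,\cdot)=D_\theta^{-1}$. For $\lambda<1$, we may assume that $D'$ is increasing. Otherwise, reverse the signs of $\theta,\varepsilon,p,y,x$, which replaces $D(z)$ by $-D(-z)$.

Take $h\equiv-1$. Here $N=w_Hm_H(\delta_H-\delta_L)$, which vanishes exactly on the curve $y=D_H(p)$. On that curve, $S=w_Lm_L<0$ and $T=\delta_LS<0$. So the curve lies in $C$, and $\dot m_H=\partial_ym_H\cdot(\dot y+\delta_H\dot p)>0$ on it. Thus (a) and (b) hold, and (c) is vacuous. ∎

### A.4 Proof of Theorem 2

Let $n$ be large. All requirements on $n$ below depend only on $\lambda^*$ and $\eta$. Set
$$b=n^3,\qquad g=e^{-n/\lambda^*},\qquad s=e^{-n^2}.$$
The states are $\theta_0=-b$, $\theta_1=0$, and $\theta_2=g$, and we index them by $0,1,2$. The prior has $\pi_0=e^{-n^2}$ and $\pi_1=\pi_2$. Supply is $N(n,1)$, and $V(W)=-e^{-W}$. The residual $\varepsilon$ is the sum of a Poisson variable with mean one and an independent normal variable with mean zero and variance $s$.

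Let $\kappa(y)=K'(-y)=e^{-y}-sy$, a strictly decreasing bijection of $\mathbb R$. Then
$$D_\theta(p)=\kappa^{-1}(p-\theta),\qquad\delta_\theta=\frac1{e^{-D_\theta}+s}.$$
In particular, $D'$ is strictly increasing. Up to a positive factor common to all states, which we drop,
$$m_\theta(p,y)=e^{-y\theta}\big(\theta-p+\kappa(y)\big).$$
With $\ell=\ln(b+1)$, we also have
$$D_0(p)\ge-\ell\ \text{ for }p\le1,\qquad D_2(1)<1,\qquad f(x)\ge e^{-n^2}\ \text{ for }x\in[-\ell,n].\tag{5}$$

**Step 1: Existence.** For $\lambda=1$, take $P=\theta+\kappa(x)$. For $\lambda<1$, we apply Lemma A.1 with $h=y-\max\{1,D_1(p)\}$. Here
$$N=w_1m_1(\delta_1-\delta_0)+w_2m_2(\delta_2-\delta_0).$$
So $N\ge0$ implies $y<D_2$, and $N=0$ implies $D_1<y<D_2$. In the latter case, $w_2m_2<w_1|m_1|$ and $m_0<0$, which gives $S<0$.

*Condition (a).* For large $p$, we have $D_2(p)\le1$. The function $N(p,\cdot)$ has a zero between $D_1(p)$ and $D_2(p)$, and this zero belongs to $C$.

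*Condition (b).* Take a point of $C$ with $N=0$, so that $D_1<y\le1$. Since $\dot p<0$, we can parametrize the trajectory locally by $p$. Primes in this paragraph and the next denote derivatives with respect to $p$, except on the function $D$. By (3),
$$x_0'=0,\qquad y'>0,\qquad x_i'=-\lambda(\delta_i-\delta_0)\quad(i=1,2).$$
We need $N'<0$. Put $\zeta=p-\kappa(y)$, $a_i=w_ie^{-y\theta_i}(\delta_i-\delta_0)$, and $r=\ln(a_2/a_1)$. Then
$$N=(a_1+a_2)\Big(\frac g{1+e^{-r}}-\zeta\Big),\qquad r=\ln\frac{f(x_2)}{f(x_1)}-gy+\ln\frac{\delta_2-\delta_0}{\delta_1-\delta_0}.$$
Since $\zeta'>1$ and the logistic function has slope at most $1/4$, it suffices to show that $gr'<4$.

From $D_1<1$ we get $p-g>\kappa(1)-g>\kappa(2)$, so $D_2<2$. Hence $\delta_2\le e^{D_2}<e^2$ and $D_2-D_1\le g\delta_2<1$. Both $x_1$ and $x_2$ thus lie in $[D_2-1,D_2]$, and
$$\big|(\ln f(x_i))'\big|=|x_i-n|\,|x_i'|\le(n+1+|D_2|)e^{D_2}\le(n+3)e^2.$$
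Next, $D''=e^{-D}(D')^3>0$ and $D'''/D''=D'(3e^{-D}D'-1)$, so $|D'''|\le2D'D''$. The difference $\delta_i-\delta_0$ is the integral of $D''$ over $[\theta_0-p,\theta_i-p]$, and $D'\le e^2$ on this interval. Its logarithmic derivative is therefore at most $2e^2$ in absolute value. Since $y'>0$, we obtain $r'\le2(n+5)e^2$. Thus $gr'<4$.

*Condition (c).* Take a point of $C$ with $h=0$. Then $y\ge1$ and $D_1\le y<D_2$, so $p-\kappa(y)\in[0,g)$ and $p<1$. It follows that
$$m_0\le-e^b,\qquad m_1\le0,\qquad0<m_2\le1.$$
By (5), $\delta_0\ge1/(b+2)$, while $\delta_2\le1/s$. Also $-\ell\le x_0\le x_2$. So $f(x_2)/f(x_0)\le e^{n^2}$, by (5) if $x_0\le n$ and by the monotonicity of $f$ otherwise. Therefore
$$\frac{w_2m_2\delta_2}{w_0|m_0|\delta_0}\le(b+2)e^{3n^2-n^3}<1,$$
which gives $T<0$. Hence $\dot y<0$ and $\dot p\le0$. Both $y-1$ and $y-D_1(p)$ have negative time derivatives, so their minimum $h$ is strictly decreasing.

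**Step 2: Uninformed holdings are small.** We claim that if $\lambda\le\lambda^*$, every continuous equilibrium has $U\le2$ on $[0,1]$.

Suppose not. Since $U(1)\le D_2(1)<1$, there is an interval $J=[p_1,p_2]\subset[0,1]$ with $U(p_1)=2$, $U(p_2)=1$, and $1\le U\le2$ on $J$. Then $X_0(p_1)-X_0(p_2)\ge1-\lambda^*$, and $X_0\in[-\ell,2]$ on $J$. By (5),
$$\nu_0(J)\ge(1-\lambda^*)e^{-n^2}.$$
On $J$, we have $m_0\le-e^b$ and $m_1,m_2\le1$. Part 2 of Lemma 1 now gives $(1-\lambda^*)e^{n^3-2n^2}\le1$, which is false.

**Step 3: Proof of part 1.** Let $\eta\le\lambda\le\lambda^*-\eta$ and $\theta\in\{0,g\}$. We have $\kappa^{-1}(g/3)\le\ln(3/g)$ and $\kappa^{-1}(-g/3)\ge g/(3s)$. By Step 2 and (5),
$$X_\theta(\theta+g/3)\le\lambda\ln(3/g)+2\le(1-\eta)n+4,$$
$$X_\theta(\theta-g/3)\ge\eta g/(3s)-\ell\ge2n.$$
So $|P-\theta|\le g/3$ whenever $(1-\eta)n+4\le x\le2n$. The probability of this event tends to one as $n\to\infty$.

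Hence $\hat\theta=g\mathbf 1\{P>g/2\}$ equals $\theta$ with probability tending to one, and
$$\mathbb E(\theta-\hat\theta)^2\le o(g^2)+\pi_0(b+g)^2=o(g^2).$$
Since $\operatorname{Var}(\theta)\ge(1-\pi_0)g^2/4$, we obtain $R^2\to1$. These limits are uniform over $\lambda$ in the stated range and over continuous equilibria.

**Step 4: A bound on the distance between states.** Take any continuous equilibrium and any $p_*\in(g,1]$ with $X_1(p_*)\ge n+\sqrt n$. Let $\gamma=g/(p_*-g)$. We claim that
$$\|\nu_1-\nu_2\|\le\frac1n+\gamma(\sqrt n+\gamma).\tag{6}$$

Let $J=\{p:|X_1(p)-n|\le\sqrt n\}$. Then $J\subset[p_*,\infty)$, and $\nu_1(J)\ge1-1/n$ by Chebyshev's inequality. On $J$, we have $\delta_2\le e^{D_2}\le1/(p_*-g)$. Indeed, if $D_2\ge0$, then $e^{-D_2}=p-g+sD_2\ge p_*-g$, and otherwise $e^{D_2}<1$. Thus $0\le X_2-X_1\le g\delta_2\le\gamma$ on $J$, which gives
$$f(X_2)\ge e^{-\gamma(\sqrt n+\gamma)}f(X_1).$$
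Moreover, $X_2-X_1=\lambda(D_2-D_1)$ is decreasing in $p$, so $-dX_2\ge-dX_1$ as measures. Since $\nu_i(dp)=f(X_i)(-dX_i)$, we conclude that $\nu_2\ge e^{-\gamma(\sqrt n+\gamma)}\nu_1$ on $J$. This proves (6).

**Step 5: Proof of part 2.** Let $\lambda\ge\lambda^*+\eta$. Put $q=n/(\lambda^*+\eta/2)$ and $p_*=e^{-q}$. Then $D_1(p_*)\ge q-1$, so (5) gives
$$X_1(p_*)\ge(\lambda^*+\eta)(q-1)-\ell\ge n+\sqrt n.$$
The corresponding $\gamma$ is exponentially small in $n$. By (6),
$$\mathbb E\|\mu(P)-\pi\|=\sum_i\pi_i\|\nu_i-\nu\|\le2\pi_0+\|\nu_1-\nu_2\|\to0.$$
Finally, $\mathbb E[\theta\mid P]=g\mu_2(P)-b\mu_0(P)$, so
$$\operatorname{Var}(\mathbb E[\theta\mid P])\le2g^2\,\mathbb E\|\mu(P)-\pi\|+2b^2\pi_0=o(g^2).$$
Thus $R^2\to0$, again uniformly. Taking $n$ large proves the theorem. ∎

### A.5 Proof of Theorem 3

**Affine demand.** Let $D(z)=\alpha+\beta z$. By (1), all continuous equilibria are ordered as claimed. For existence, we follow Breon-Drish (2015). Let $\omega=\lambda\beta\theta-x$, and let $\mu^\omega_\theta\propto\pi_\theta f(\lambda\beta\theta-\omega)$ be the posterior given $\omega$.

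By log-concavity, $\mu^\omega$ increases with $\omega$ in the likelihood-ratio order. As $m_\theta(p,y)$ changes sign at most once in $\theta$, from negative to positive, $d(p,\mu^\omega)$ is nondecreasing in $\omega$. Market clearing becomes
$$\omega+\lambda(\alpha-\beta p)+(1-\lambda)d(p,\mu^\omega)=0.$$
The left side is continuous, strictly increasing in $\omega$, and strictly decreasing in $p$, and it ranges over $\mathbb R$ in each variable. It thus defines a continuous, strictly increasing price $p(\omega)$. This price reveals $\omega$, so it is an equilibrium.

**Non-affine demand.** We use the following lemma.

**Lemma A.2.** *Fix $\Theta$, a state $\theta_0\in\Theta$, $\lambda<1$, and a price $p_*$. As $\pi_{\theta_0}\to1$, we have $U(p_*)\to D_{\theta_0}(p_*)$, uniformly over continuous equilibria.*

*Proof.* Let $x_*=D_{\theta_0}(p_*)$, and suppose that $X_{\theta_0}(p_*)\ge x_*+2c$ for some fixed $c>0$. Let $J=X_{\theta_0}^{-1}([x_*+c,x_*+2c])$. Every $p\in J$ satisfies
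$$p\ge p_*,\qquad\overline D(p)\ge x_*+c,\qquad D_{\theta_0}(p)+c\le U(p)\le\overline D(p).$$
So $(p,U(p))$ lies in a compact set that depends on neither the prior nor the equilibrium. On this set, $m_{\theta_0}\le-k<0$ and $|m_\theta|\le M$ for some constants $k$ and $M$. Part 2 of Lemma 1 gives
$$\pi_{\theta_0}\,k\,\big[F(x_*+2c)-F(x_*+c)\big]\le(1-\pi_{\theta_0})M,$$
which fails for $\pi_{\theta_0}$ near one. The case $X_{\theta_0}(p_*)\le x_*-2c$ is symmetric. ∎

If $D$ is not affine, choose $z$ and $z'$ with $D'(z)>D'(z')$. For small $g>0$ and all $\lambda<1$ close enough to one,
$$\lambda\big[D(z+g)-D(z)\big]>D(z'+g)-D(z').\tag{7}$$
Define $\theta_0$ by
$$\lambda D(z)+(1-\lambda)D(z+\theta_0)=D(z').$$
Since $|\theta_0|\to\infty$ as $\lambda\to1$, we can fix such a $\lambda$ with $\theta_0\notin\{0,g\}$. Let the states be $\theta_0$, $\theta_1=0$, and $\theta_2=g$, and let $p=-z$.

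Take any continuous equilibrium at $\lambda$. Let $\hat p$ solve $D(-\hat p)=X_1(p)$, so that $\hat p$ clears the same supply in state $\theta_1$ when $\hat\lambda=1$. By Lemma A.2, $-\hat p\to z'$ as $\pi_{\theta_0}\to1$, uniformly over equilibria. So for $\pi_{\theta_0}$ near one, (7) implies that (1) fails for the states $\theta_1<\theta_2$ in every continuous equilibrium.

Under CARA, $K'(-aD(z))=-z$. Hence $D$ is affine if and only if $K$ is quadratic, that is, if and only if $\varepsilon$ is normal. ∎

### A.6 Proofs of Corollary 1 and Proposition 2

For Corollary 1, note that for $c\in(0,1)$,
$$\mathbb E(\mu(P)-c)^+=\sup_B\big[(1-c)\pi_H\nu_H(B)-c\,\pi_L\nu_L(B)\big],$$
where $B$ ranges over Borel sets. If $\mu$ is nondecreasing, it suffices to consider upper half-lines. By Theorem 1, each of these can be replaced by an upper half-line for $\hat P$ with the same probability in state $L$ and at least the same probability in state $H$.

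So $\mathbb E(\hat\mu(\hat P)-c)^+\ge\mathbb E(\mu(P)-c)^+$ for every $c$. Both posteriors have mean $\pi_H$, so $\hat\mu(\hat P)$ dominates $\mu(P)$ in the convex order. This is equivalent to Blackwell dominance (Blackwell, 1953). ∎

For Proposition 2, recall that $\mu$ is continuous. Suppose that $\mu(p_1)>c>\mu(p_2)$ for some $p_1<p_2$. Let $J_1$ be the component of $\{\mu>c\}$ containing $p_1$, and let $J_2$ be the component of $\{\mu<c\}$ containing $p_2$. Then $J_1$ lies to the left of $J_2$.

At each finite endpoint of these intervals, $\mu=c$, so $X_\theta=A_\theta(\cdot,c)$. At infinite endpoints, the two functions have the same limits. Hence $J_1$ and $J_2$ have the same probabilities, state by state, as in the economy with beliefs frozen at $c$. But Bayes' rule gives
$$\frac{\pi_H\nu_H(J_1)}{\pi_L\nu_L(J_1)}>\frac c{1-c}>\frac{\pi_H\nu_H(J_2)}{\pi_L\nu_L(J_2)},$$
which contradicts the monotone likelihood ratio of the frozen economy. ∎

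### A.7 Proofs of Propositions 3 and 4

For Proposition 3, part 1 of Lemma 1 holds for $X_\theta(p)=A_\theta(p,\mu(p))$ on $I$. The proof is unchanged, using the bounds $A_\theta(P,0)\le x\le A_\theta(P,1)$. If $p_k\to p$, any limit point $c$ of $\mu(p_k)$ satisfies $A_\theta(p,c)=X_\theta(p)$, so $c=\mu(p)$. Thus $\mu$ is continuous. The construction of $Q$ and Step 2 of Appendix A.2 now apply without change. ∎

For Proposition 4, take $V$ and $\varepsilon$ as in Appendix A.4, with $n$ large. Let there be two equally likely states, $\theta_1=0$ and $\theta_2=g=e^{-2n}$. Existence and uniqueness follow from Proposition 1 and Theorem 1.

First let $\sigma=1$, and take $p_*=e^{-3n/2}$. Then $X_1(p_*)\ge D_1(p_*)\ge3n/2-1$. The proof of (6) uses neither the third state nor the value of $g$, so $\|\nu_1-\nu_2\|\to0$ as $n\to\infty$.

Next let $\sigma=n^2$, and choose $p$ with $D_2(p)=n+\sigma$. Then $p=g+\kappa(n+\sigma)\in[g/2,3g/2]$, so $n\le D_1(p)\le2n+1$. Hence
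$$n\le X_1(p)\le X_2(p)\le n+\sigma,\qquad X_2(p)-X_1(p)\ge\lambda(\sigma-n-1).$$
The supply density is at least $0.24/\sigma$ on $[n,n+\sigma]$. For large $n$, it follows that
$$\|\nu_1-\nu_2\|\ge F(X_2(p))-F(X_1(p))\ge\lambda/5.\qquad∎$$
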